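# A short proof of the Linial–Matoušek–Sheffet–Tardos theorem on monochromatic components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial, Matoušek, Sheffet and Tardos bounded the largest monochromatic component that is unavoidable when a graph with an excluded minor is coloured with $t$ colours. We give a short, self-contained proof of their full theorem. Its hardest step, the $\Omega(n^{2/3})$ lower bound for planar graphs, is proved with a new example that needs only the pigeonhole principle and one parity count. We also shorten the proof of their second theorem, on graphs of maximum degree 7.

## 1. Introduction

A *monochromatic component* of a vertex-coloured graph is a component of the subgraph induced by one colour class. Let $\operatorname{mcc}_t(G)$ be the least $m$ such that $G$ has a $t$-colouring in which every monochromatic component has at most $m$ vertices. Write $n=|G|$ for the number of vertices. The following are Theorems 1.1 and 1.2 of Linial, Matoušek, Sheffet and Tardos [1].

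**Theorem A.** *Fix $t\ge2$.*

- *(a) In every proper minor-closed class, $\operatorname{mcc}_t(G)=O(n^{2/(t+1)})$. In particular, $\operatorname{mcc}_2(G)=O(n^{2/3})$.*
- *(b) There are planar graphs with $\operatorname{mcc}_2(G)=\Omega(n^{2/3})$.*
- *(c) There are $K_{t+3}$-minor-free graphs with $\operatorname{mcc}_t(G)=\Omega(n^{2/(2t-1)})$.*
- *(d) Graphs of bounded treewidth satisfy $\operatorname{mcc}_t(G)=O(n^{1/t})$, and there are graphs of treewidth at most $t$ with $\operatorname{mcc}_t(G)=\Omega(n^{1/t})$.*

As noted in [1], bounded treewidth is equivalent to excluding a fixed planar graph as a minor [2]. This only rewords the hypothesis of (d).

**Theorem B.** *For every $\varepsilon>0$ there are $c_\varepsilon>0$ and arbitrarily large graphs $G$ of maximum degree at most $7$ such that every subgraph has average degree at most $6+\varepsilon$ and $\operatorname{mcc}_2(G)\ge c_\varepsilon n$.*

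### Previous work

The only earlier proof of A(b) that I know, and hence of A(c), is the one in [1]. It has four stages:

1. It quotes the Hex lemma.
2. It applies that lemma to an auxiliary triangulation, to prove a connectivity property of vertex boundaries in triangulated polygons.
3. It deduces a corollary about the "ribs" of a $k\times k^2$ grid with a long fan attached.
4. It averages over rows and over components.

Campbell et al. [3] give short proofs of $\Omega(n^{2/3})$ lower bounds for certain strong products, but their graphs are not planar.

The upper bounds in Theorem A come from the separator theorem of Alon, Seymour and Thomas [4], applied recursively as by Lipton and Tarjan [5]. The recursion is analysed by a charging scheme in [1], and by levels and Cauchy–Schwarz in the recent account [6]. For $t=3$, much longer arguments improve the exponent in A(a) from $1/2$ to $4/9$. This is due to Dujmović, Morin, Norin and Wood [6] for planar graphs, and to Dujmović, Houdrouge and Morin [7] in general.

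### What is new

The contribution is a simpler proof. No exponent is improved.

- **The planar lower bound (Section 2).** This is the main point. We glue $k$ small grids at one vertex and add some vertices of degree two. One short argument then replaces all four stages above. It uses neither the Hex lemma nor a boundary lemma, and its parity count takes place on one explicit cycle.
- **Theorem B (Section 5).** We keep the random graph of [1] but analyse it directly. One union bound replaces the passage through vertex expansion, and the inequality $d(d-1)\le5(d-1)$ replaces a verification by linear programming.
- **No black boxes (Appendix).** Earlier proofs quote the separator theorem, and the reader may do the same. We need only a weakly balanced version, for which we include a short proof.

Sections 3 and 4 are compact forms of known arguments, included to make the proof complete.

## 2. The planar lower bound

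Take a grid with $k$ rows and $2k$ columns, and add one diagonal to each square. Join a new vertex $x$ to every vertex of the top row. For each top vertex $v$, add $k$ further vertices adjacent only to $x$ and $v$, and call them the *ears* of $v$. This graph is planar: draw $x$ above the grid, and draw the ears of $v$ alongside the edge $xv$.

Let $G_k$ consist of $k$ copies of this graph that share $x$ and are otherwise disjoint. Then $G_k$ is planar and has $4k^3+1$ vertices. So the next proposition proves A(b).

**Proposition 1.** $\operatorname{mcc}_2(G_k)>k^2$.

*Proof.* Colour $G_k$ red and blue. Say $x$ is red, and let $R$ be its red component. We may assume $|R|\le k^2$. Then some copy contains fewer than $k$ vertices of $R\setminus\{x\}$, and we work in that copy.

Call a row or column *free* if it avoids $R$. There is a free row, and there are at least $k+1$ free columns. The top vertex of a free column is adjacent to $x$ but is not in $R$, so it is blue. Let $v$ be one such vertex, and let $B$ be its blue component.

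We claim that the top vertex $w$ of every other free column also lies in $B$. The key observation is:

$$\text{a common neighbour of a vertex of }R\text{ and a vertex of }B\text{ lies in }R\cup B.\tag{1}$$

By (1), every triangle has either zero or two $R$–$B$ edges. Consider the cycle $\Gamma$ that goes from $x$ to $v$, down to the free row, along that row, up to $w$, and back to $x$. Ignoring the ears, its interior is tiled by triangles. Each edge of $\Gamma$ lies in one of these triangles, and each other edge lies in zero or two. Summing over the triangles shows that $\Gamma$ has an even number of $R$–$B$ edges. One of them is $xv$. Since $x$ is the only vertex of $\Gamma$ in $R$, another must be $xw$. Thus $w\in B$, as claimed.

By (1) again, all ears of the top vertices of the free columns lie in $R\cup B$. There are at least $k(k+1)$ of them, and fewer than $k$ lie in $R$. Hence $|B|>k^2$. ∎

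Counting two-coloured edges of triangles is the classical idea behind Sperner's lemma and Gale's proof of the Hex lemma [8]. Timár [9] uses parity on generating cycles to study boundaries in general graphs. The grid with an apex comes from [1], and an observation like (1) is used in [3].

## 3. The other lower bounds

We use the standard cone construction [1, 10]. Suppose $\operatorname{mcc}_t(G)\ge m$. Let $G^+$ consist of $m$ disjoint copies of $G$ and one new vertex adjacent to all their vertices. Then

$$\operatorname{mcc}_{t+1}(G^+)\ge m.$$

Indeed, if the colour of the new vertex appears in every copy, then its monochromatic component has more than $m$ vertices. Otherwise some copy uses at most $t$ colours.

We have $|G^+|\le2m|G|$. Disjoint copies increase neither the treewidth nor the order of the largest complete minor, and the new vertex increases each by at most one.

For A(c), start with the $K_5$-minor-free graph $G_k$ and apply the construction $t-2$ times with $m=k^2$. The result is $K_{t+3}$-minor-free, has $O(k^{2t-1})$ vertices, and has $\operatorname{mcc}_t\ge k^2$.

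For the lower bound in A(d), start with the $m$-vertex path, which has $\operatorname{mcc}_1=m$, and apply the construction $t-1$ times. The result has treewidth at most $t$, has $O(m^t)$ vertices, and has $\operatorname{mcc}_t\ge m$.

Adding isolated vertices gives each of these lower bounds, and A(b), for every large $n$.

## 4. The upper bounds

Suppose there are constants $K>0$, $b>1$ and $0\le\gamma<1$ for which $G$ has the following property.

> **(S)** From every induced subgraph $H$ one can delete at most $K|H|^\gamma$ vertices so that every remaining component has at most $|H|/b$ vertices.

This holds with $\gamma=1/2$ in every proper minor-closed class [4], and with $\gamma=0$ for graphs of bounded treewidth [11]. Both facts are proved in the Appendix. So the next proposition completes the proof of Theorem A.

**Proposition 2.** *Property (S) implies $\operatorname{mcc}_t(G)=O\big(n^{1/(t-(t-1)\gamma)}\big)$.*

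*Proof.* For real $m\ge1$, let $f(m)$ be the least number of vertices whose deletion leaves only components of size at most $m$. If all components have size at most $bm$, then at most $n/m$ of them have size greater than $m$. Applying (S) once to each of these gives

$$f(m)\le f(bm)+\frac nm\,K(bm)^\gamma .$$

Since $f(m)=0$ for $m\ge n$, iteration gives

$$f(m)\le Kb^\gamma n\sum_{i\ge0}(b^im)^{\gamma-1}=Cm^{\gamma-1}n,$$

where $C$ depends only on $K,b,\gamma$. The same argument applies to every induced subgraph. Thus one new colour, with components of size at most $m$, can cover all but a fraction $Cm^{\gamma-1}$ of the uncoloured vertices.

Do this $t-1$ times with $m=n^{1/(t-(t-1)\gamma)}$. At most $(Cm^{\gamma-1})^{t-1}n=C^{t-1}m$ vertices remain. Give them the last colour. ∎

## 5. Proof of Theorem B

Take two partitions $\mathcal P$ and $\mathcal Q$ of an $n$-element set $V$ into labelled *blocks* of size 4 or 5. Keep $\mathcal P$ fixed, and apply a uniformly random permutation of $V$ to $\mathcal Q$. For $F\subseteq V$, let $\beta(F)$ be the number of blocks of $\mathcal P$ meeting $F$ plus the number of blocks of $\mathcal Q$ meeting $F$. We use a standard first-moment estimate.

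**Lemma 3.** *For $\delta>0$, define $c=c(\delta)\in(0,1/5)$ by $160e(5c)^\delta=1/4$. With probability at least $2/3$, every $F\subseteq V$ with $|F|\le cn$ satisfies $|F|\le(1+\delta)\beta(F)$.*

*Proof.* If $F$ violates the conclusion, then $s=\beta(F)$ satisfies $1\le s\le cn$. There are at most $\binom ns\le(en/s)^s$ choices for the labels of the blocks meeting $F$. Since $F$ lies in the union of the chosen $\mathcal P$-blocks, there are then at most $2^{5s}$ choices for $F$.

The union of the chosen $\mathcal Q$-blocks is a uniformly random set of a fixed size, at most $5s$. It contains $F$ with probability at most $(5s/n)^{|F|}\le(5s/n)^{(1+\delta)s}$. So the failure probability is at most

$$\sum_{1\le s\le cn}\Big(\frac{en}s\Big)^s2^{5s}\Big(\frac{5s}n\Big)^{(1+\delta)s}\le\sum_{s\ge1}\big(160e(5c)^\delta\big)^s=\frac13.\qquad∎$$

Put $c_0=c(1/4)$. Choose a rational $\rho\in(0,1/5)$ with $5\rho\le\varepsilon c_0$, and put $c_\varepsilon=c(\rho/2)$. Take any $n$ for which $n$ and $\rho n$ are both multiples of 4. Let $\mathcal Q$ have $\rho n$ blocks of size 5, and let all other blocks of both partitions have size 4. The total number of blocks is

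$$\frac n4+\rho n+\frac{n-5\rho n}4=\Big(1-\frac\rho2\Big)\frac n2 .$$

Fix a permutation for which the conclusion of Lemma 3 holds for both $\delta=1/4$ and $\delta=\rho/2$. Let $G$ be the graph on $V$ in which two vertices are adjacent when they share a block.

**Maximum degree.** Every degree is at most $3+4=7$, and at most $5\rho n$ vertices have degree 7.

**Average degree.** Let $F\subseteq V$ be nonempty. If $|F|>c_0n$, the degree sum of $G[F]$ is at most $6|F|+5\rho n\le(6+\varepsilon)|F|$.

Otherwise $\beta(F)\ge\frac45|F|$. Let $d_1,\dots,d_{\beta(F)}$ be the sizes of the nonempty intersections of $F$ with blocks. Then $1\le d_i\le5$ and $\sum_i d_i=2|F|$. So the degree sum of $G[F]$ is at most

$$\sum_i d_i(d_i-1)\le5\sum_i(d_i-1)=10|F|-5\beta(F)\le6|F|.$$

**Monochromatic components.** Given a 2-colouring, let $F_1,F_2,\dots$ be the components of a largest colour class. Blocks are cliques, so each block meets at most one $F_j$. If every $F_j$ had at most $c_\varepsilon n$ vertices, then

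$$\frac n2\le\sum_j|F_j|\le\Big(1+\frac\rho2\Big)\sum_j\beta(F_j)\le\Big(1+\frac\rho2\Big)\Big(1-\frac\rho2\Big)\frac n2<\frac n2,$$

a contradiction. Hence $\operatorname{mcc}_2(G)>c_\varepsilon n$. ∎

## Appendix: proof of the separator property (S)

Both kinds of class are closed under taking induced subgraphs, so it suffices to separate $G$ itself.

**Treewidth at most $w$** [11]. Root a tree-decomposition of width at most $w$. For a node $y$, let $U_y$ be the union of the bags at $y$ and its descendants. Choose a deepest $y$ with $|U_y|>n/2$, and delete its bag. Every remaining component either avoids $U_y$ or lies in $U_z$ for a child $z$ of $y$. Either way it has at most $n/2$ vertices. This gives (S) with $K=w+1$, $b=2$ and $\gamma=0$.

**Excluded minors.** Every proper minor-closed class excludes some $K_h$ with $h\ge2$. The next lemma gives (S) with $K=2h^2$, $b=h/(h-1)$ and $\gamma=1/2$.

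The proof follows the scheme of Alon, Seymour and Thomas [4]: shrink a large component while keeping its boundary inside a clique minor. Growing branch sets by balls, and a threshold of $n/h$, also appear in the recent proofs of the optimal $O(h\sqrt n)$ bound [12, 13]. Weakly balanced separators are used in [14]. Here the weak balance lets the pigeonhole principle replace the connecting-tree lemma of [4].

**Lemma 4.** *Let $G$ be $K_h$-minor-free, where $h\ge2$, and let $r=\lceil\sqrt n\,\rceil$. One can delete at most $h^2r$ vertices so that every remaining component has at most $(1-1/h)n$ vertices.*

*Proof.* Call a vertex set *large* if it has more than $(1-1/h)n$ vertices. A large set meets every set of at least $n/h$ vertices, and in particular every large set. Suppose that deleting at most $h^2r$ vertices always leaves a large component.

Write $N(D)$ for the set of vertices outside $D$ that have a neighbour in $D$. Choose a smallest large connected set $D$ for which there are disjoint, pairwise adjacent, connected sets $C_1,\dots,C_p$ outside $D$ satisfying

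$$N(D)\subseteq C_1\cup\dots\cup C_p,\qquad |N(D)\cap C_i|\le hr\quad\text{for all }i.\tag{2}$$

Such a set exists: take a large component of $G$ and $p=0$. Discard every $C_i$ that is not adjacent to $D$. Since $G$ has no $K_h$ minor, $p\le h-1$.

For any nonempty $Z\subseteq D$ with $|Z|\le hr$, the set $N(D)\cup Z$ has at most $h^2r$ vertices. So deleting it leaves a large component $D'$. This component meets $D$, and therefore

$$D'\subseteq D\setminus Z,\qquad N(D')\subseteq N(D)\cup Z.$$

We choose $Z$, and update the sets $C_i$, so that $D'$ satisfies (2). This will contradict the minimality of $D$. Let $d_i$ denote distance from $C_i$ in the connected graph $G[C_i\cup D]$.

*Case 1: some $v\in D$ has $d_i(v)\le r$ for all $i$.* For each $i$, take a shortest path from $v$ to $C_i$ in $G[C_i\cup D]$. Let $Z$ consist of $v$ and the vertices of these paths that lie in $D$. Then $Z$ is connected, is adjacent to every $C_i$, and has at most $hr$ vertices. Add it as $C_{p+1}$. Now $D'$ satisfies (2).

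*Case 2: there is no such $v$.* Then for some $i$, at least $|D|/p>n/h$ vertices of $D$ have $d_i>r$. The $r$ layers $\{u:d_i(u)=j\}$, for $1\le j\le r$, are disjoint nonempty subsets of $D$. Let $Z$ be a smallest one and let $j$ be its index. Then $|Z|\le n/r\le r$.

Being large, $D'$ contains a vertex with $d_i>r$. It is connected and avoids $Z$, so $d_i>j$ throughout $D'$. Replace $C_i$ by the ball $\{u\in C_i\cup D:d_i(u)\le j\}$. This ball is connected, contains $C_i\cup Z$, and avoids $D'$ and the other sets $C_\ell$. It meets $N(D')$ only within $Z$. So again $D'$ satisfies (2). ∎
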